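\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\alt}[1]{{\sf A}_{#1}}
\newcommand{\Alt}[1]{{\sf Alt}\,#1}
\newcommand{\sy}[1]{{\sf S}_{#1}}
\newcommand{\sym}[1]{{\sf Sym}\,#1}
\newcommand{\mat}[1]{{\sf M}_{#1}}
\newcommand{\Symp}[2]{{\sf Sp}_{#1}(#2)}
\newcommand{\pom}[1]{{\sf P}\Omega^+_8(#1)}
\newcommand{\aut}[1]{{\sf Aut}\,#1}
\renewcommand{\wr}{\,{\sf wr}\,}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Innately transitive subgroups of wreath products]
{A short proof of the inclusion theorems for innately transitive subgroups
of wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A transitive minimal normal subgroup of a permutation group is called a
plinth. Baddeley, Praeger and Schneider determined how a finite group with
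a non-abelian plinth can lie in a wreath product in product action, by
sorting the invariant Cartesian decompositions into six classes. We prove
their two main theorems without this theory, using only some of the facts
about simple groups that they quote. The proof records which simple factors
of the plinth move which coordinates. For groups of diagonal type, a single
inequality between orders replaces the earlier analysis of overlapping
strips.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the inclusion problem for finite permutation groups, in
the case where the larger group is a wreath product in product action. A
{\em plinth} of a permutation group is a minimal normal subgroup that is
transitive. Groups that possess a plinth are {\em innately transitive}, and
those in which every minimal normal subgroup is a plinth are {\em
quasiprimitive}.

Baddeley, Praeger and Schneider treated simple plinths in~\cite{BPS04} and
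arbitrary non-abelian plinths in~\cite{BPS06}. Our aim is a short proof of
the main results of~\cite{BPS06}, whose setting is as follows. The group
$H\leq\sym\Gamma$ is almost simple with transitive socle $U$, and
$W=H\wr\sy\ell$, where $\ell\geq2$, has its product action on
$\Gamma^\ell$. The socle of $W$ is $N=U^\ell=U_1\times\cdots\times U_\ell$.
Finally, $G$ is a subgroup of $W$ with a plinth
$M=T_1\times\cdots\times T_k$, each $T_j$ being a copy of a non-abelian
simple group $T$.

\begin{theorem}\label{main}
In this setting $M\leq N$, and precisely one of the following cases occurs.
\begin{enumerate}
\item[(a)] $\ell=k$ and, after renumbering, $T_j\leq U_j$ for all $j$.
\item[(b)] $\ell=2k$, the pair $T,\ U$ appears in Table~$\ref{maintable}$
and, after renumbering, $T_j\leq U_{2j-1}\times U_{2j}$ for all $j$.
\item[(c)] Both (a) and (b) fail, and $U=\Alt\Gamma$.
\end{enumerate}
\end{theorem}

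\begin{table}[ht]
$$
\begin{array}{|c|l|}
\hline
T & \mbox{possibilities for }U\\
\hline\hline
\alt6 & \alt6\\
\hline
\mat{12} & \mat{12};\quad \alt{12}\\
\hline
\pom q & \pom q;\quad \Symp82\mbox{ if }q=2;\quad
\alt n\mbox{ with }n=|T:\Omega_7(q)|\\
\hline
\Symp4{2^a},\ a\geq2 & \Symp{4b}{2^{a/b}}\mbox{ with }b\mid a;\quad
\alt n\mbox{ with }n=|T:\Symp2{2^{2a}}\cdot2|\\
\hline
\end{array}
$$
\caption{The groups in Theorem~\ref{main}(b)}\label{maintable}
\end{table}

In \cite[Theorem~1.1]{BPS06} the trichotomy is stated under the assumption
that $G$ is transitive on the $\ell$ coordinates. We shall not need that
assumption.

The group $G$ is of {\em diagonal type} if the point stabilisers $M_\omega$
project onto every $T_j$. Then $M_\omega\cong T^r$ for some $r\geq1$, by
Lemma~\ref{scott}, and the type is {\em simple diagonal} or {\em compound
diagonal} according as $r=1$ or $r\geq2$.

\begin{theorem}\label{diag}
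Suppose, in the same setting, that $G$ is of diagonal type. Then
\begin{enumerate}
\item[(a)] $G$ is transitive on the coordinates, quasiprimitive, and of
compound diagonal type;
\item[(b)] $U=\Alt\Gamma$;
\item[(c)] $M\leq N$, there is $m\geq2$ with $k=m\ell$ and, after
renumbering, $T_{(i-1)m+1}\times\cdots\times T_{im}\leq U_i$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{sd}
For $|\Gamma|\geq2$ and $\ell\geq2$, the group $\sym\Gamma\wr\sy\ell$ in
product action has no innately transitive subgroup of simple diagonal type.
\end{corollary}

The proofs are governed by the number $s_i$ of simple factors of $M$ that
move the $i$-th coordinate, and the number $d$ of coordinates moved by each
factor. The basic examples in~\cite{BPS06} illustrate these numbers. For
$G=W$ we have $s_i=d=1$. For $\aut{\alt6}\leq\sy6\wr\sy2$ we have $s_i=1$
and $d=2$. For $G=K\wr\sy\ell$, with $K$ of simple diagonal type on
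$\Gamma$, we have $s_i\geq2$ and $d=1$.

The original proof passes from $G\leq W$ to a Cartesian system of subgroups
of $M$. It shows that the strips in such a system are disjoint, deduces the
6-Class Theorem, and then treats the classes in turn. This theory is the
subject of the book~\cite{PSbook}. Praeger and Schneider~\cite{PS18} later
proved Corollary~\ref{sd} without the classification of the finite simple
groups, and for infinite groups too, again by analysing cycles of
overlapping strips. Closest to Theorem~\ref{main} is a result of Daldegan
and Schneider~\cite[Theorem~1.3(3)]{DS}. It gives the analogous trichotomy,
with no transitivity assumption on the coordinates, for transitive
subgroups $T^k$ with $k\geq2$ that contain none of the $U_i$.

Projecting the plinth onto the coordinates is not a new idea: see
\cite[Section~8]{BPS06}, \cite{DS}, and~\cite{LiPS}, where the inclusions
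with $d=1$ are called normal. What we add are two short arguments that
bound $d$, and they allow the projections to carry the whole proof.
\begin{itemize}
\item In diagonal type, comparing $|\Gamma|^\ell$ with $|M|$ gives
$dk/2<k$, so that $d=1$ (Theorem~\ref{count}). For finite groups this
replaces the strip arguments of~\cite{BPS06} and~\cite{PS18}.
\item When every $s_i$ is $1$, we apply one list of factorisations twice,
first to $T$ and then to a stabiliser in $T$, and obtain $d\leq2$
(Lemma~\ref{two}). This replaces the appeal to the main theorem
of~\cite{BPS04}.
\end{itemize}

Section~\ref{simple} states the results that we quote and proves
Lemma~\ref{two}. Section~\ref{coords} introduces $s_i$ and $d$, and
Section~\ref{diagsec} deals with diagonal type. In Section~\ref{strips},
which is not needed for the rest of the paper, the same count yields the
key technical theorem of~\cite{BPS06} on strips. The results stated above
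are proved in Section~\ref{final}.

The classification of the finite simple groups enters
Theorems~\ref{main} and~\ref{diag} through the Schreier Conjecture and
Theorems~\ref{power}--\ref{over}. We do not reprove these results on simple
groups; each of them is also taken from the literature in~\cite{BPS06}.
That paper needs, in addition, the classification of strong multiple
factorisations, results on factorisations of direct powers, and the
non-existence of fixed-point-free automorphisms of non-abelian simple
groups. Our proofs of the two theorems use none of these, and our proofs of
Theorem~\ref{diag}(a) and Corollary~\ref{sd} do not use the classification
at all.

All groups are finite, and permutations are written on the right. The base
group $(\sym\Gamma)^\ell$ of $\sym\Gamma\wr\sy\ell$ acts on $\Gamma^\ell$
entry by entry, and $\sy\ell$ permutes the coordinates. Results
of~\cite{BPS06} are numbered as in its arXiv version.

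\section{On simple and characteristically simple groups}\label{simple}

In this section $T$ is a non-abelian simple group. The first two results
are due to Baddeley and Praeger.

\begin{theorem}[{\cite[Theorem~1.4]{BP03}}]\label{power}
If a non-abelian simple group $U\leq\sym\Gamma$ has a transitive subgroup
isomorphic to $T^s$ with $s\geq2$, then $U=\Alt\Gamma$.
\end{theorem}

Call a factorisation $X=AB$ {\em balanced} if $A$ and $B$ are proper
subgroups of $X$ of the same order. The orders of $X$, $A$ and $B$ then
have the same prime divisors. The factorisations of simple groups with the
latter property are listed in \cite[Theorem~1.1 and Table~I]{BP98}. The
entries with $|A|=|B|$ are the following, as noted in
\cite[Lemma~5.2(i)]{BPS04}.

\begin{theorem}[\cite{BP98}]\label{balanced}
If $T=AB$ is a balanced factorisation, then $A$ and $B$ are maximal in $T$,
and $T$, $A$, $B$ are as in a row of Table~$\ref{facttable}$.
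\end{theorem}

\begin{table}[ht]
$$
\begin{array}{|c|c|c|}
\hline
 & T & A\cong B\\
\hline\hline
1 & \alt6 & \alt5\\
\hline
2 & \mat{12} & \mat{11}\\
\hline
3 & \pom q & \Omega_7(q)\\
\hline
4 & \Symp4q,\ q\geq4\mbox{ even} & \Symp2{q^2}\cdot2\\
\hline
\end{array}
$$
\caption{Balanced factorisations of simple groups}\label{facttable}
\end{table}

Liebeck, Praeger and Saxl tabulated the inclusions between almost simple
primitive groups. For the four actions just listed, their tables give the
following.

\begin{theorem}[\cite{LPS}]\label{over}
Let $T$ and $A$ be as in Table~$\ref{facttable}$, and let $T$ act on the
set $\Gamma$ of cosets of $A$. If $U$ is a simple group with
$T<U<\Alt\Gamma$, then either $T=\pom2$ and $U=\Symp82$, or
$T=\Symp4{2^a}$ and $U=\Symp{4b}{2^{a/b}}$ for a divisor $b>1$ of $a$.
\end{theorem}

\begin{lemma}\label{two}
Let $|\Gamma|=n\geq2$ and $d\geq2$, and suppose that
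$T\leq(\sym\Gamma)^d$ is transitive on $\Gamma^d$. Let $A$ be a point
stabiliser for the action of $T$ on the first coordinate. Then $d=2$, and
$T$ and $A$ are as in Table~$\ref{facttable}$.
\end{lemma}
\begin{proof}
Suppose that a group $X$ acts on two sets of size $n$ and is transitive on
their product. The stabiliser of a point of either set has index $n$ and is
transitive on the other set. Hence two such stabilisers, one for each set,
form a balanced factorisation of $X$. Taking $X=T$ and the first two
coordinates, we see from Theorem~\ref{balanced} that $T$ and $A$ are in
Table~\ref{facttable}.

If $d\geq3$, then $A$ is transitive on the product of the second and third
coordinates. Thus $|A|\geq n^2$, and $A$ has a balanced factorisation of
its own. In rows 1--3 this contradicts Theorem~\ref{balanced}, since $A$ is
a non-abelian simple group that does not occur in the column headed $T$. In
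row~4 we have $n=q^2(q^2-1)/2$ and $|A|/n=4(q^2+1)<8(q^2-1)\leq n$, which
is again a contradiction.
\end{proof}

Now let $M=T_1\times\cdots\times T_k$ with all $T_j\cong T$. A {\em strip}
is a subgroup $X\neq1$ of $M$ such that each projection $X\to T_j$ is
either trivial or injective. Its {\em support} is the set of those $j$ for
which the projection is injective. The strip is {\em full} if $X\cong T$,
and {\em non-trivial} if its support has at least two elements.

\begin{lemma}[{Scott \cite[p.~328]{Scott}}]\label{scott}
A subgroup $K$ of $M$ that projects onto every $T_j$ is a direct product of
full strips whose supports partition $\{1,\ldots,k\}$.
\end{lemma}

Such a subgroup $K$ is self-normalising in $M$. Indeed, identify the
factors with $T$ so that each strip has the form
$\{(t,\ldots,t)\mid t\in T\}$. If $x\in M$ normalises $K$, then the entries
of $x$ on any one support induce the same inner automorphism of $T$. They
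are therefore equal, and $x\in K$.

\section{The plinth and the coordinates}\label{coords}

In this section and the next, $n=|\Gamma|\geq2$, $\ell\geq2$, and $G$ is
any subgroup of $\sym\Gamma\wr\sy\ell$ with a non-abelian plinth
$M=T_1\times\cdots\times T_k\cong T^k$. The argument for the first lemma
comes from \cite[Proposition~2.1]{BPS04}.

\begin{lemma}\label{base}
The plinth $M$ lies in the base group $(\sym\Gamma)^\ell$.
\end{lemma}
\begin{proof}
Otherwise the minimal normal subgroup $M$ meets the base group trivially,
and so embeds in $\sy\ell$. As $M$ is transitive on $\Gamma^\ell$, it
follows that $n^\ell$ divides $\ell!$. But the exponent of a prime $p$ in
$\ell!$ is $\sum_{a\geq1}\lfloor\ell/p^a\rfloor<\ell$.
\end{proof}

We therefore have coordinate projections
$\mu_1,\ldots,\mu_\ell:M\to\sym\Gamma$. Say that $T_j$ {\em moves} the
coordinate $i$ if $\mu_i(T_j)\neq1$. Let $I_j$ be the set of coordinates
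moved by $T_j$, and let $s_i$ be the number of factors that move $i$.

\begin{lemma}\label{inc}
(a) The group $\mu_i(M)$ is transitive on $\Gamma$ and isomorphic to
$T^{s_i}$. In particular $s_i\geq1$.

(b) The group $G$ permutes the sets $I_j$ transitively. They therefore have
a common size $d\geq1$, and
\begin{equation}\label{double}
s_1+\cdots+s_\ell=dk.
\end{equation}
\end{lemma}
\begin{proof}
(a) Transitivity is inherited from the action of $M$ on $\Gamma^\ell$. The
kernel of $\mu_i$ is normal in $M$, so it is the product of the factors
that do not move $i$.

(b) Let $g\in G$ induce the permutation $\pi$ of the coordinates. If the
non-identity entries of an element $x$ of the base group occupy the set
$I$, then those of $x^g$ occupy $I\pi$. Hence $T_j^g=T_{j'}$ implies
$I_j\pi=I_{j'}$. Since $M$ is minimal normal, $G$ is transitive on the
$T_j$, and so on the $I_j$. Both sides of~\eqref{double} count the pairs
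$(i,j)$ with $i\in I_j$.
\end{proof}

\section{Plinths of diagonal type}\label{diagsec}

\begin{theorem}\label{count}
If $G$ is of diagonal type, then $d=1$, the group $G$ is transitive on the
coordinates, and $s_1=\cdots=s_\ell\geq2$. Moreover, $G$ is quasiprimitive
and of compound diagonal type.
\end{theorem}
\begin{proof}
Fix $\omega=(\gamma_1,\ldots,\gamma_\ell)$ and write $|M_\omega|=|T|^r$,
where $r\geq1$. Let $K_i$ be the stabiliser of $\gamma_i$ in the action
$\mu_i$ of $M$. It contains $M_\omega$, so by Lemma~\ref{scott} it is a
direct product of full strips whose supports partition $\{1,\ldots,k\}$.
As $\mu_i$ is transitive, the normal subgroup $T_j$ lies in $K_i$ if and
only if it does not move $i$. Thus exactly $k-s_i$ of the supports are
singletons. The other supports, say $r_i$ in number, partition a set of
size $s_i\geq1$ into parts of size at least~$2$. Consequently
$$
1\leq r_i\leq s_i/2\qquad\mbox{and}\qquad n=|M:K_i|=|T|^{s_i-r_i}.
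$$
Comparing exponents in $|M:M_\omega|=n^\ell$ and using~\eqref{double}, we
get
\begin{equation}\label{key}
k\;>\;k-r\;=\;\sum_{i=1}^\ell(s_i-r_i)\;\geq\;
\frac12\sum_{i=1}^\ell s_i\;=\;\frac{dk}2.
\end{equation}
Hence $d=1$. The sets $I_j$ are now singletons, they cover all the
coordinates, and $G$ permutes them transitively. So $G$ is transitive on
the coordinates, and each coordinate is moved by the same number
$s_i\geq2r_i\geq2$ of factors. Further, $\sum s_i=k$, so~\eqref{key} gives
$r=\sum r_i\geq\ell\geq2$. Thus the type is compound diagonal.

Finally, let $c\in G$ centralise $M$, and choose $x\in M$ with
$\omega c=\omega x$. Then $M_\omega^x=M_\omega^c=M_\omega$. As $M_\omega$
is self-normalising in $M$, we have $x\in M_\omega$, and $c$ fixes
$\omega$. The point $\omega$ was arbitrary, so $c=1$. Any other minimal
normal subgroup of $G$ would centralise $M$, so there is none, and $G$ is
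quasiprimitive.
\end{proof}

\section{Disjointness of strips}\label{strips}

The count in~\eqref{key} also proves \cite[Theorem~5.1]{BPS06}, on which
the 6-Class Theorem rests. A strip $X$ of $M=T_1\times\cdots\times T_k$ is
{\em involved} in a subgroup $K$ if $K$ is the direct product of $X$ and
the projection of $K$ to the factors outside the support of $X$. In this
section only, we use the fact that every automorphism of a non-abelian
simple group fixes a non-identity element \cite[Theorem~1.48]{Gor}. The
device of composing isomorphisms around a cycle, which appears in the last
step, is taken from earlier work; see \cite[Lemma~2.2]{BP03}
and~\cite{PS18}.

\begin{theorem}\label{disjoint}
Let $G_0\leq\aut M$ be transitive on the $T_j$, and let
$\{K_1,\ldots,K_\ell\}$ be a $G_0$-invariant set of proper subgroups of $M$
with $K_i\bigl(\bigcap_{h\neq i}K_h\bigr)=M$ for all $i$. Then distinct
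non-trivial strips involved in members of this set have disjoint supports.
\end{theorem}
\begin{proof}
Suppose first that strips $X$ and $Y$ are involved in the same $K_i$ and
that their supports $I$ and $J$ meet. The projection to $I$ of a
non-identity element of $Y$ is a non-identity element of $X$, so
$I\subseteq J$. By symmetry $I=J$. Then $X=Y$, since both are the
projection of $K_i$ to $I$.

Let $e$ be the number of $K_i$ that involve a non-trivial strip with $j$ in
its support. By transitivity $e$ does not depend on $j$, and it remains to
show that $e\leq1$. Let $L_i$ be the product of the non-trivial strips
involved in $K_i$ and the factors outside their supports, and put
$L=\bigcap_iL_i$. Since $L_i\geq K_i$, we have
$L_i(L_1\cap\cdots\cap L_{i-1})=M$ for $i\geq2$, and hence
$|M:L|=\prod_i|M:L_i|$. A strip with support of size $c\geq2$ contributes a
factor of at least $|T|^{c-1}\geq|T|^{c/2}$ to this product. Thus
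$$
|T|^k\geq|M:L|\geq|T|^{ek/2}.
$$

If $e\geq2$, then equality holds throughout. So $e=2$, $L=1$, and each of
the strips is the graph of an isomorphism between two factors. View the
strips of all the $L_i$ as the edges of a multigraph on $\{1,\ldots,k\}$.
It has valency~$2$, so each component is a cycle, possibly of length~$2$.
The composite of the isomorphisms around one cycle fixes some $t\neq1$.
Place the successive images of $t$ at the vertices of that cycle, and $1$
elsewhere. The result is a non-identity element of $L$, a contradiction.
\end{proof}

\section{Inclusions in $H\wr\sy\ell$}\label{final}

We return to the setting of the introduction, keeping the notation of
Section~\ref{coords}.

\begin{proof}[Proof of Theorem~$\ref{main}$]
Lemma~\ref{base} gives $M\leq H^\ell$. The group $M$ is perfect, while
$H^\ell/N\cong(H/U)^\ell$ is soluble, because the outer automorphism group
of $U$ is soluble by the Schreier Conjecture. Hence $M\leq N$. It follows
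that $\mu_i(M)\leq U$ for all $i$, and that $T_j\leq\prod_{i\in I_j}U_i$
for all $j$. The three cases visibly exclude one another, so we need only
show that one of them occurs.

Suppose that $s_i\geq2$ for some $i$. Then $U=\Alt\Gamma$, by
Lemma~\ref{inc}(a) and Theorem~\ref{power}. In cases (a) and (b) no
coordinate is moved by two factors, so we are in case~(c).

Suppose now that $s_i=1$ for all $i$. Then the $k$ sets $I_j$, each of size
$d$, partition the coordinates. If $d=1$, we are in case~(a). Let $d\geq2$.
The group $M$ is transitive on $\Gamma^{I_1}$, and $T_2,\ldots,T_k$ act
trivially on this set, so $T_1$ is transitive on it. By Lemma~\ref{two} we
have $d=2$, and for $i\in I_1$ the subgroup $\mu_i(T_1)$ of $U$ is a group
$T$ of Table~\ref{facttable} acting on the cosets of $A$. Being non-abelian
and simple, $U$ lies in $\Alt\Gamma$. So $U$ is $\mu_i(T_1)$, or
$\Alt\Gamma$, or one of the groups in Theorem~\ref{over}. These are the
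entries of Table~\ref{maintable}, and we are in case~(b).
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{diag}$]
Theorem~\ref{count} contains~(a). It also shows that each factor moves
exactly one coordinate, and that every coordinate is moved by the same
number $m\geq2$ of factors. As $M\leq N$, the $m$ factors that move the
coordinate $i$ lie in $U_i$, which proves~(c). Finally, $\mu_1(M)\cong T^m$
is a transitive subgroup of $U$, so Theorem~\ref{power} gives~(b).
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{sd}$]
By Theorem~\ref{count}, every innately transitive subgroup of
$\sym\Gamma\wr\sy\ell$ of diagonal type is of compound diagonal type.
\end{proof}

\end{document}
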